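\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cfg}[1]{\mathsf{#1}}
\newcommand{\CSIT}{\mathsf{CSIT}}
\newcommand{\JSIT}{\mathsf{JSIT}}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}

\title{A Short Proof of the Degrees-of-Freedom Regions\\ of the Jammed MISO Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A jammer that strikes a random subset of receivers in each slot reduces the degrees of freedom ($\DoF$) of a broadcast channel. The loss depends on what the transmitter knows about the fading ($\CSIT$) and about the jammer state ($\JSIT$). Amuru, Tandon, Buehrer and Clancy determined the $\DoF$ region of the two-user multiple-input single-output (MISO) channel in seven of the nine resulting configurations. We give a short, self-contained proof of this entire characterization. Slot-by-slot retransmission is replaced by a fixed schedule that ends by sending values of one rational function, and the five converse proofs are replaced by a single-user bound and one pair of entropy inequalities. The same arguments determine an eighth region and recover the authors' inner bound for the ninth.
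\end{abstract}

\section{Introduction}
A wireless receiver hears every nearby transmission. This exposes it to jamming, but it also lets it collect signals meant for other users, which a transmitter with feedback can exploit later. Amuru, Tandon, Buehrer and Clancy \cite{ATBC} quantified both effects for the MISO broadcast channel (BC). In their model each of $\CSIT$ and $\JSIT$ is perfect ($\cfg{P}$), delayed ($\cfg{D}$) or absent ($\cfg{N}$), and a configuration is named by the two letters in this order. Their main result is the exact two-user $\DoF$ region in every configuration other than $\cfg{DN}$ and $\cfg{ND}$.

The central case is $\cfg{DD}$. Its scheme in \cite{ATBC} has three stages of random length, and within each stage the next transmission depends on which of four jamming events has just occurred. The converse is proved separately for each of five theorems. These proofs carry the entropy of the jamming signal through the calculation. They also invoke El Gamal's theorem on feedback in physically degraded BCs and the capacity region of degraded BCs.

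\emph{Summary of Main Results:}
\begin{enumerate}
\item We achieve the $\cfg{DD}$ region with a fixed schedule and one round of feedback. Each inequality of the region says that one receiver has at least as many equations as unknowns. There are no queues, retransmission rules or corner points, and the same scheme serves $\cfg{DP}$, $\cfg{NP}$, $\cfg{ND}$ and $\cfg{DN}$.
\item We remove the jammer from the converse once, by a one-slot estimate. A single chain-rule computation then gives all the weighted-sum bounds. No multi-user coding theorem is used in either direction.
\item As by-products, the $\cfg{ND}$ inner bound of \cite{ATBC} is shown to be tight, and the $\cfg{DN}$ inner bound is recovered in a somewhat stronger form.
\end{enumerate}

The ingredients have clear precedents. The three-stage use of overheard signals, also followed in \cite{ATBC}, comes from work on erasure BCs \cite{GT} and from Maddah-Ali and Tse \cite{MAT}. Vaze and Varanasi \cite{VV} found a region of the same shape for the unjammed MIMO BC, with antenna numbers in place of probabilities. They also showed that the chain rule and the statistical equivalence of outputs can replace El Gamal's theorem. Our converse combines their method with the state-dependent entropies of \cite{ATBC} and the classical freedom to choose a joint law with given marginals \cite{Sato}. The analogy between jamming and erasure is pointed out in \cite{ATBC}. Sending parities of a maximum distance separable (MDS) code to receivers with different side information goes back to Birk and Kol \cite{BK}, and our rational function is a Cauchy MDS code \cite{RS}. Erasure codes also appear in the last phase of feedback schemes such as \cite{VLW}.

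General schemes for BCs with state feedback are given in \cite{SW,KCE,HYP}. They address finite SNR and rely on compression and joint-typicality arguments that are not needed here. Gaussian BCs with intermittent links are studied further in \cite{LW}. We have not been able to compare our by-products with that paper, and we claim no priority for them.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the regions. The schemes are in Section~\ref{sec:ach}, Section~\ref{sec:concl} concludes, and the Appendix contains the converse.

\section{System Model}\label{sec:model}
A transmitter with two antennas sends independent uniform messages $W=(W_1,W_2)$ to two single-antenna receivers. In slot $t$, receiver $k\in\{1,2\}$ observes the sample
\begin{equation}
Y_k(t)=\bH_k(t)\bX(t)+S_k(t)\bG_k(t)\bJ(t)+N_k(t),\qquad E|\bX(t)|^2\le P.
\end{equation}
Here $\bX=(X_1,X_2)^T$ is the input, $\bJ$ is the jamming signal, and $N_k\sim\mathcal{CN}(0,1)$. The vectors $\bH_k$ and $\bG_k$ are the rows of $2\times2$ fading matrices $\bH$ and $\bG$. The jammer state $S(t)=S_1(t)S_2(t)$ equals $s\in\{00,01,10,11\}$ with an arbitrary probability $\lambda_s$. The two receivers are therefore unjammed with probabilities
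\[
\lambda_1=\lambda_{00}+\lambda_{01},\qquad \lambda_2=\lambda_{00}+\lambda_{10}.
\]
We write $\bar k$ for the receiver other than $k$.

In a block of $n$ slots, both receivers know $\Omega=(\bH^n,S^n)$. The input $\bX(t)$ is a function of $W$ and the transmitter's state information. This consists of $\bH^t$, $\bH^{t-1}$ or nothing for $\CSIT$ of type $\cfg{P}$, $\cfg{D}$ or $\cfg{N}$, and likewise of $S^t$, $S^{t-1}$ or nothing for $\JSIT$. Rates $(R_1,R_2)$ are achievable if both error probabilities can be made to vanish as $n\to\infty$. The $\DoF$ region is the closure of the set of limits $d_k=\lim_{P\to\infty}R_k/\log P$ of achievable rates.

\paragraph{Assumptions:} We work under the hypotheses used in \cite{ATBC}.
\begin{itemize}
\item The processes $\bH$, $S$, $N_1$, $N_2$ are i.i.d.\ in time, and independent of each other and of $W$. Their laws are known to all terminals.
\item $\bH$ has any continuous law for which $\bH_1$ and $\bH_2$ are identically distributed with finite second moment. From continuity we need only that the entries and the determinant of $\bH$ are almost surely nonzero.
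\item For achievability, $\bG$ and $\bJ$ are arbitrary. For the converse, $(\bH,\bG)$ is i.i.d.\ in time and independent of $(W,S,N_1,N_2)$, and $\bG_k\ne0$ almost surely. Also, $\bJ(t)$ is i.i.d.\ $\mathcal{CN}(0,P\mathbf{I})$ and independent of everything else.
\end{itemize}

\subsection{Review of Known Results}
Apart from basic properties of entropy, we use three single-user facts \cite{Gallager}.
\begin{enumerate}
\item \emph{Fano's inequality.} If the error probability vanishes, then $nR_k\le I(W_k;Y_k^n|\Omega)+o(n)$.
\item \emph{The Gaussian bound.} If $E|A|^2\le p$ and $B\sim\mathcal{CN}(0,\sigma^2)$ is independent of $A$, then $I(A;A+B)\le\log(1+p/\sigma^2)$.
\item \emph{The channel coding theorem.} On a memoryless point-to-point channel, every rate below the mutual information of a given input law is achievable with code symbols in the support of that law.
\end{enumerate}

\section{Main Results and Discussion}\label{sec:results}
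Let $m=2$ for delayed $\CSIT$ and $m=1$ for no $\CSIT$. Define
\begin{equation}
r(00)=m,\quad r(01)=r(10)=1,\quad r(11)=0,\qquad
\rho=E\,r(S)=m\lambda_{00}+\lambda_{01}+\lambda_{10}.
\end{equation}
In both halves of the proof, $r(s)$ counts the distinct observations that the two receivers jointly obtain in state $s$. Note that $\rho=\lambda_1+\lambda_2$ when $m=2$.

Throughout, $d_1,d_2\ge0$. We assume $\lambda_1,\lambda_2>0$. (Otherwise the single-user bound and the single-user scheme below show that every region is given by $d_k\le\lambda_k$.)

\begin{Theo}\label{thm:P}
In configurations $\cfg{PP}$, $\cfg{PD}$ and $\cfg{PN}$, the $\DoF$ region is
\begin{equation}\label{eq:box}
d_1\le\lambda_1,\qquad d_2\le\lambda_2.
\end{equation}
\end{Theo}

\begin{Theo}\label{thm:xP}
In configurations $\cfg{DP}$ $(m=2)$ and $\cfg{NP}$ $(m=1)$, the $\DoF$ region is given by \eqref{eq:box} together with
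\begin{equation}\label{eq:xP}
md_1+d_2\le m\lambda_1+\lambda_{10},\qquad d_1+md_2\le m\lambda_2+\lambda_{01}.
\end{equation}
\end{Theo}

\begin{Theo}\label{thm:xD}
In configurations $\cfg{DD}$ $(m=2)$ and $\cfg{ND}$ $(m=1)$, the $\DoF$ region is
\begin{equation}\label{eq:xD}
\frac{d_1}{\lambda_1}+\frac{d_2}{\rho}\le1,\qquad \frac{d_1}{\rho}+\frac{d_2}{\lambda_2}\le1.
\end{equation}
\end{Theo}

\begin{Theo}\label{thm:NN}
In configuration $\cfg{NN}$, the $\DoF$ region is
\begin{equation}\label{eq:NN}
\frac{d_1}{\lambda_1}+\frac{d_2}{\lambda_2}\le1.
\end{equation}
\end{Theo}

For the remaining configuration we have only an inner bound.

\begin{Theo}\label{thm:DN}
In configuration $\cfg{DN}$, the $\DoF$ region contains the triangle \eqref{eq:NN} and all pairs with
\begin{equation}\label{eq:DN}
d_1+\frac{d_2}{1+\lambda_2}\le\lambda_1,\qquad \frac{d_1}{1+\lambda_1}+d_2\le\lambda_2.
\end{equation}
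\end{Theo}

Table~\ref{tab} matches these statements with those of \cite{ATBC}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|}\hline
Configuration & This paper & Result in \cite{ATBC}\\ \hline
$\cfg{PP}$, $\cfg{PD}$, $\cfg{PN}$ & Theorem~\ref{thm:P} & Theorem 1\\
$\cfg{DP}$, $\cfg{NP}$ & Theorem~\ref{thm:xP} & Theorems 2 and 4\\
$\cfg{DD}$ & Theorem~\ref{thm:xD} & Theorem 3\\
$\cfg{NN}$ & Theorem~\ref{thm:NN} & Theorem 5\\ \hline
$\cfg{ND}$ & Theorem~\ref{thm:xD} & Theorem 7 (inner bound)\\
$\cfg{DN}$ & Theorem~\ref{thm:DN} (inner bound) & Theorem 6 (inner bound)\\ \hline
\end{tabular}
\caption{Correspondence with the two-user theorems of \cite{ATBC}.}\label{tab}
\end{table}

\begin{remark}[The $\cfg{DN}$ Bound]
Depending on $(\lambda_1,\lambda_2)$, the region of \cite[Theorem 6]{ATBC} is either \eqref{eq:NN}, or \eqref{eq:DN} with the fraction in the $k$th inequality multiplied by $2\max(1,\lambda_k/\lambda_{\bar k})-1$. This factor is at least $1$, so Theorem~\ref{thm:DN} contains that result.
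\end{remark}

\section{Achievability Proofs}\label{sec:ach}
All our schemes are linear and discard jammed samples. A \emph{linear scheme} of length $n$ sends
\[
\bX(t)=\bB_1(t)\ba_1+\bB_2(t)\ba_2,
\]
where $\ba_k$ is a vector of symbols for receiver $k$. The matrices $\bB_k(t)$ are functions of the transmitter's state information at time $t$, have finite second moments, and do not depend on $P$. The following standard argument lets us ignore noise and count equations.

\begin{Lem}\label{lem:rank}
Suppose that, in the absence of noise, a linear map depending only on $\Omega$ turns the unjammed samples of receiver $k$ into $\bM_k\ba_k$, where $\bM_k(\Omega)$ has full row rank $\ell_k(\Omega)$. Then $(E\ell_1,E\ell_2)/n$ lies in the $\DoF$ region.
\end{Lem}

\begin{proof}
Put $\ba_k=c\sqrt P\,\bu_k$, with the entries of $\bu_k$ in the unit disc. For a small $c>0$ independent of $P$, the power constraint holds for all such $\bu_1,\bu_2$. With noise, receiver $k$ obtains $c\sqrt P\,\bM_k\bu_k+\nu_k$, where, given $\Omega$, $\nu_k$ is independent Gaussian noise whose law does not depend on $P$. Repeating the scheme thus gives each user a memoryless channel, with $\Omega$ as part of its output, that is unaffected by the other user.

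Take $\bu_k$ uniform. The mutual information $I_P(\omega)$ given $\Omega=\omega$ is nonnegative, and
\[
I_P(\omega)\ge h\big(c\sqrt P\,\bM_k\bu_k\big)-h(\nu_k)\ge\ell_k(\omega)\log P-C(\omega).
\]
Here $C(\omega)<\infty$ because $\bM_k\bu_k$ has a bounded density. Fatou's lemma gives $\liminf_{P\to\infty}EI_P(\Omega)/\log P\ge E\ell_k$, and the channel coding theorem finishes the proof.
\end{proof}

\subsection{Perfect $\CSIT$ ($\cfg{PP}$, $\cfg{PD}$, $\cfg{PN}$)}
Take $n=1$ and unit vectors $\bB_k$ with $\bH_{\bar k}\bB_k=0$. Since $\det\bH\ne0$, we have $\bH_k\bB_k\ne0$, so $\ell_k=1-S_k$. This achieves $(\lambda_1,\lambda_2)$ without $\JSIT$.

\subsection{Delayed or No $\CSIT$}

\subsubsection{No State Information ($\cfg{NN}$):}\label{sec:NN}
Take $n=1$ and send one symbol for receiver $k$ from the first antenna. Again $\ell_k=1-S_k$. This achieves $(\lambda_1,0)$ and $(0,\lambda_2)$, and time sharing gives \eqref{eq:NN}.

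\subsubsection{Delayed $\JSIT$ ($\cfg{DD}$, $\cfg{ND}$):}\label{sec:xD}
Fix $(d_1,d_2)$ satisfying \eqref{eq:xD} strictly. Since $\rho\ge\lambda_1$, we have $d_1+d_2<\rho$. Split $\{1,\dots,n\}$ into consecutive intervals $T_1,T_2,T_3$, with $|T_k|=\lfloor nd_k/\rho\rfloor$ for $k=1,2$.

\textbf{\textit{Stages 1 and 2}}--In each slot $t\in T_k$, send $m$ fresh symbols for receiver $k$, one from each of the first $m$ antennas. What the other receiver overhears is described by
\begin{equation}\label{eq:V}
V(t)=\begin{cases}
(1-S_{\bar k}(t))\,\bH_{\bar k}(t)\bX(t), & m=2,\\
(1-S_{\bar k}(t))\,X_1(t), & m=1.
\end{cases}
\end{equation}
In the absence of noise, receiver $\bar k$ knows $V(t)$. The transmitter knows it from slot $t+1$ on.

\textbf{\textit{Stage 3}}--In each slot $\tau\in T_3$, send $F(\tau)$ from the first antenna, where
\begin{equation}\label{eq:F}
F(z)=\sum_{t\in T_1\cup T_2}\frac{V(t)}{z-t}.
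\end{equation}

\textbf{\textit{Decoding}}--Suppose a receiver lacks $q$ of the coefficients $V(t)$. After it subtracts the known terms from $F$, any $q$ values determine the remaining coefficients linearly. Indeed, a nonzero function $\sum_{j=1}^q v_j/(z-t_j)$ has a numerator of degree less than $q$, and so has fewer than $q$ zeros.

Receiver 1 knows $V(t)$ for all $t\in T_2$. For $t\in T_1$ it lacks $V(t)$ only if $S(t)=10$, or if $S(t)=00$ and $m=2$. This has probability $\rho-\lambda_1$. It learns one value of $F$ in each slot of $T_3$ in which it is unjammed. By the law of large numbers, the number of values minus the number of unknowns, divided by $n$, tends in probability to
\begin{equation}\label{eq:count}
\lambda_1\Big(1-\frac{d_1+d_2}{\rho}\Big)-(\rho-\lambda_1)\frac{d_1}{\rho}
=\lambda_1\Big(1-\frac{d_1}{\lambda_1}-\frac{d_2}{\rho}\Big)>0.
\end{equation}
So, with probability tending to one, receiver 1 recovers every $V(t)$. Together with its own samples, it then has $r(S(t))$ independent combinations of the fresh symbols of each slot $t\in T_1$.

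Take $\ell_1=\sum_{t\in T_1}r(S(t))$ on this event and $\ell_1=0$ otherwise. Then $E\ell_1/n\to d_1$, and by symmetry $E\ell_2/n\to d_2$. Lemma~\ref{lem:rank} applies for each fixed $n$, and the $\DoF$ region is closed. It therefore contains all of \eqref{eq:xD}.

\subsubsection{Perfect $\JSIT$ ($\cfg{DP}$, $\cfg{NP}$):}
As in \cite{ATBC}, use a separate code on the slots of each state $s$. This is possible because all terminals know $S(t)$. By the law of large numbers, the resulting $\DoF$ pairs add with weights $\lambda_s$. By Section~\ref{sec:NN}, states $01$ and $10$ together contribute $(\lambda_{01},\lambda_{10})$. By Section~\ref{sec:xD} applied to an unjammed channel, state $00$ contributes any pair $(e_1,e_2)\ge0$ with
\[
me_1+e_2\le m\lambda_{00},\qquad e_1+me_2\le m\lambda_{00}.
\]
Given $(d_1,d_2)$ as in Theorem~\ref{thm:xP}, take $e_1=(d_1-\lambda_{01})^+$ and $e_2=(d_2-\lambda_{10})^+$. If both are positive, the two conditions are exactly \eqref{eq:xP}. If one is zero, they hold because \eqref{eq:box} gives $e_k\le\lambda_{00}$.

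\subsubsection{Delayed $\CSIT$, No $\JSIT$ ($\cfg{DN}$):}
Let \eqref{eq:DN} hold strictly and put $\theta_k=d_k/(1+\lambda_k)$. Run the scheme of Section~\ref{sec:xD} with $m=2$ and $|T_k|=\lfloor n\theta_k\rfloor$, omitting the factor $1-S_{\bar k}(t)$ from \eqref{eq:V}. Receiver 1 now lacks $V(t)$ throughout $T_1$ and in its jammed slots of $T_2$. The count \eqref{eq:count} becomes
\[
\lambda_1(1-\theta_1-\theta_2)-\theta_1-(1-\lambda_1)\theta_2=\lambda_1-d_1-\frac{d_2}{1+\lambda_2}>0.
\]
Each slot $t\in T_1$ then yields $2-S_1(t)$ independent combinations, so $E\ell_1/n\to(1+\lambda_1)\theta_1=d_1$. Receiver 2 is symmetric. With Section~\ref{sec:NN}, this proves Theorem~\ref{thm:DN}.

\section{Conclusions}\label{sec:concl}
Without instantaneous $\CSIT$, the exact regions are governed by the number $r(s)$ of observations that the receivers jointly obtain in state $s$. The function \eqref{eq:F} delivers all of these observations to the intended receiver, and the Appendix shows that no code does better. Two matters are not settled here.
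\begin{enumerate}
\item For $\cfg{DN}$, a gap remains in general between Theorem~\ref{thm:DN} and the outer bound supplied by the $\cfg{DD}$ region.
\item We have not treated the partial extensions to $K$ users given in \cite{ATBC}.
\end{enumerate}

\section{Appendix}
Consider codes with vanishing error probability. We write $A\lesssim B$ if $A\le B+n\,o(\log P)+o(n)$. The $o(\log P)$ term depends neither on $n$ nor on the code, and $o(n)$ is taken at fixed $P$. A bound on rates becomes a bound on $\DoF$ upon dividing by $n\log P$ and letting $n\to\infty$, then $P\to\infty$. States of probability zero are omitted.

\subsection{Converse Proof for Theorem~\ref{thm:P}}
This subsection applies to all nine configurations.

\begin{Lem}\label{lem:slot}
Uniformly over encoders and slots, for each state $s=s_1s_2$,
\[
I(W;Y_k(t)\,|\,\Omega,S(t)=s)\le(1-s_k)\log P+o(\log P).
\]
\end{Lem}

\begin{proof}
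Revealing $\bG_k(t)$ can only increase the left side, since $W$ is independent of $(\Omega,\bG_k(t))$. Jamming plus noise is then Gaussian with variance $\sigma^2=1+s_kP|\bG_k|^2$. Let $p=E[\,|\bX(t)|^2\,|\,\Omega]$, and let $E_s$ denote expectation given $S(t)=s$. By the Gaussian bound, the left side is at most
\[
E_s\log\Big(1+\frac{|\bH_k|^2p}{\sigma^2}\Big)
\le E\log(1+|\bH_k|^2)+E_s\log\Big(1+\frac pP\Big)+E\log\Big(1+\frac P{\sigma^2}\Big).
\]
By Jensen's inequality, the first two terms total at most $\log(1+E|\bH_k|^2)+\log(1+1/\lambda_s)$. If $s_k=0$, the third is $\log(1+P)$. If $s_k=1$, its integrand divided by $\log(1+P)$ lies in $[0,1]$ and tends to zero almost surely. The third term is then $o(\log P)$ by dominated convergence.
\end{proof}

Let $Z_k(t)$ be $Y_k(t)$ if $S_k(t)=0$, and empty otherwise. Let $Z_k=(Z_k(t))_{t\le n}$, and let $Z_k'$ list the jammed samples of receiver $k$. Given $(W,\Omega)$, the samples of receiver $k$ are independent. Hence, given $\Omega$, the information they carry about $W$ is subadditive. Lemma~\ref{lem:slot} therefore gives
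\begin{equation}\label{eq:single}
I(W;Z_k|\Omega)\lesssim n\lambda_k\log P,\qquad
I(W;Z_k'|Z_k,\Omega)\le I(W;Z_k'|\Omega)\lesssim0.
\end{equation}
By Fano's inequality and the second bound,
\begin{equation}\label{eq:fano}
nR_k\lesssim I(W_k;Z_k|\Omega).
\end{equation}
The first bound now yields $d_k\le\lambda_k$. The jamming signal plays no further role.

\subsection{Converse Proof for Theorems~\ref{thm:xP}, \ref{thm:xD} and \ref{thm:NN}}
Suppose $\CSIT$ is delayed or absent. When it is absent $(m=1)$, we make one preliminary change. The input is then a function of $(W,S^n)$, so the mutual informations between the messages and the samples in $Z_2$, given $\Omega$, are determined by the law of $(W,S^n,\bH_2^n,N_2^n)$. We may therefore replace $(\bH_2,N_2)$ by $(\bH_1,N_1)$ in the definition of $Z_2$, and the bounds above on $Z_2$ and its samples remain valid. The two samples in state $00$ now coincide.

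For either value of $m$, let $Z(t)$ list the distinct samples among $Z_1(t),Z_2(t)$, and let $Z=(Z(t))_{t\le n}$. Then $Z(t)$ has $r(S(t))$ entries, with independent noises. From now on we normalize differential entropy $h$ by subtracting $\log(\pi e)$ per sample, so that noise has entropy zero. In particular $h(Z_1|\Omega)=I(W;Z_1|\Omega)$, and \eqref{eq:single} and \eqref{eq:fano} give
\begin{align}
nR_1&\lesssim h(Z_1|\Omega)-h(Z_1|W_1,\Omega)\lesssim n\lambda_1\log P-h(Z_1|W_1,\Omega),\label{eq:R1}\\
nR_2&\lesssim I(W_2;Z|W_1,\Omega)=h(Z|W_1,\Omega).\label{eq:R2}
\end{align}

Put $U_t=(W_1,Z(1),\dots,Z(t-1),\bH^{t-1},S^{t-1})$ and
\[
\eta_s=\sum_{t=1}^n h\big(\bH_k(t)\bX(t)+N_k(t)\,\big|\,\bH_k(t),U_t,S(t)=s\big).
\]
The fading and noise in slot $t$, and all later states, are independent of $(\bX(t),U_t,S(t))$. Also, $\bH_1$ and $\bH_2$ have the same law. Hence each summand is the same for $k=1,2$, and is unchanged by conditioning on the rest of $\Omega$. The chain rule and the fact that conditioning reduces entropy now give
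\begin{align*}
h(Z_1|W_1,\Omega)&\ge\sum_t h(Z_1(t)|U_t,\Omega)=\lambda_{00}\eta_{00}+\lambda_{01}\eta_{01},\\
h(Z|W_1,\Omega)&=\sum_t h(Z(t)|U_t,\Omega)\le m\lambda_{00}\eta_{00}+\lambda_{01}\eta_{01}+\lambda_{10}\eta_{10}.
\end{align*}
Substituting in \eqref{eq:R1} and \eqref{eq:R2}, we obtain the pair
\begin{align}
nR_1&\lesssim n\lambda_1\log P-\lambda_{00}\eta_{00}-\lambda_{01}\eta_{01},\label{eq:A}\\
nR_2&\lesssim m\lambda_{00}\eta_{00}+\lambda_{01}\eta_{01}+\lambda_{10}\eta_{10}.\label{eq:B}
\end{align}
The three theorems follow from this pair and its counterpart with the receivers exchanged.

\paragraph{Theorem~\ref{thm:xP} ($\cfg{DP}$, $\cfg{NP}$):}
Conditioning on $\bX(t)$ shows that $\eta_{01}\ge0$. The $t$th summand of $\eta_{10}$ is at most
\[
h(Z_2(t)|\Omega,S(t)=10)=I(W;Z_2(t)|\Omega,S(t)=10),
\]
so $\eta_{10}\lesssim n\log P$ by Lemma~\ref{lem:slot}. Adding $m$ times \eqref{eq:A} to \eqref{eq:B} cancels $\eta_{00}$ and gives $md_1+d_2\le m\lambda_1+\lambda_{10}$.

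\paragraph{Theorem~\ref{thm:xD} ($\cfg{DD}$, $\cfg{ND}$):}
Now $S(t)$ is independent of $(\bX(t),U_t)$ as well, so all the $\eta_s$ have a common value $\eta$. The pair reads
\[
nR_1\lesssim\lambda_1(n\log P-\eta),\qquad nR_2\lesssim\rho\,\eta.
\]
Hence $d_1/\lambda_1+d_2/\rho\le1$.

\paragraph{Theorem~\ref{thm:NN} ($\cfg{NN}$):}
The input is a function of $W$ alone, so the right side of \eqref{eq:fano} depends on the law of $S$ only through $\lambda_k$. Reliability of the code entered the argument only through \eqref{eq:fano}. The $\cfg{ND}$ bound therefore holds for every law of $S$ with the given marginals. Suppose by symmetry that $\lambda_1\le\lambda_2$, and choose
\[
(\lambda_{00},\lambda_{01},\lambda_{10},\lambda_{11})=(\lambda_1,\,0,\,\lambda_2-\lambda_1,\,1-\lambda_2).
\]
Then $\rho=\lambda_2$, and the bound is $d_1/\lambda_1+d_2/\lambda_2\le1$. \hfill$\square$

\end{document}
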